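\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\f}{\mathfrak f}
\newcommand{\rr}{\mathfrak r}
\newcommand{\y}{\mathfrak y}

\begin{document}
\title[Dimension subgroups and powers of the relation ideal]{Generalized dimension subgroups and powers of the relation ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F/R$ be a free presentation of a group, and let $\f$ and $\rr$ be the augmentation ideal and the relation ideal of $\Z[F]$. We prove that $F\cap(1+\rr^k+\f^n)\leq R\gamma_n(F)$ whenever $k\geq n/2$, which answers a question of Mikhailov and Passi. The bound is exact whenever $n$ is twice a prime, and the least valid exponent $k$ grows linearly with $n$. In particular, no fixed power of the relation ideal repairs the dimension subgroup conjecture, even for finite $p$-groups with $p$ fixed.
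\end{abstract}
\maketitle

\noindent MSC2020: 20C05, 20C07, 20F14, 20D15

\section*{Introduction}

Let $G\cong F/R$ be a free presentation of a group, $\f$ the augmentation ideal of the free group ring $\Z[F]$, and $\rr$ the kernel of $\Z[F]\to\Z[G]$. To a two-sided ideal $\mathfrak a$ of $\Z[F]$ are attached the \emph{generalized dimension subgroups}
$$D(n,\,\mathfrak a):=F\cap(1+\mathfrak a+\f^n),\qquad n\geq 1.$$
The image of $D(n,\,\rr)$ in $G$ is the dimension subgroup $D_n(G)$. The dimension subgroup conjecture, $D_n(G)=\gamma_n(G)$, is thus the case $k=1$ of the inclusion
\begin{equation}\label{incl}
D(n,\,\rr^k)\leq R\gamma_n(F).
\end{equation}
That case holds for $n\leq 3$ and fails for $n=4$ by the example of Rips \cite{Rips}. The extent of the failure is now well understood. Sjogren \cite{Sjogren} bounded the exponent of $D_n(G)/\gamma_n(G)$, and Bartholdi and Mikhailov \cite{BM} showed that every prime can divide it. Tursunbaev \cite{T} has recently classified these quotients and proved Plotkin's conjectures.

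Much less is known for $k\geq 2$. Narain Gupta asked whether \eqref{incl} holds for $n=4$, $k=2$ (\cite{Gupta}, Problem 6.9(a)), that is, whether squaring the relation ideal removes the phenomenon found by Rips. Mikhailov and Passi \cite{MP} proved that it does. They left open whether $D(n+1,\,\rr^{n-1})\leq R\gamma_{n+1}(F)$ for some $n\geq4$. Behind both questions lies the problem of finding
$$\varkappa(n):=\text{the least $k\geq1$ such that \eqref{incl} holds for all $F$ and $R$},$$
and in particular of deciding whether one power of $\rr$ works in all degrees. Our main result (Corollary \ref{summary}) is that
$$\frac{n-2}{8}<\varkappa(n)\leq\Big\lceil\frac n2\Big\rceil\ \text{ for all $n$},\qquad \varkappa(2p)=p\ \text{ for all primes $p$}.$$

In Section 1 we identify, in every degree, the subgroup determined by an ideal in which $\rr$ is counted with weight two (Theorem \ref{ident}). This short argument gives the upper bound, and answers the question of \cite{MP} affirmatively for every $n\geq 4$.

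The lower bounds take up the rest of the paper. In Section 2 we show how to turn a multilinear form with a certain partial symmetry into a finite $p$-group violating \eqref{incl} (Theorem \ref{real}). In Section 3 we supply two families of such forms. The first gives, for every prime $p$, a finite $p$-group with
$$D(2p,\,\rr^{p-1})\not\leq R\gamma_{2p}(F)$$
(Theorem \ref{sharp}). The second gives, for every prime $p$ and every $k$, a finite $p$-group violating \eqref{incl} as soon as $n$ exceeds a linear function of $k$ (Theorem \ref{linear}). It follows that every ideal built from $\f$ and $\rr$ by sums, products and intersections has counterexamples of this kind in all large degrees (Corollary \ref{codes}). We do not determine $\varkappa(n)$ exactly for general $n$.

Several ingredients come from earlier work. The use of a $p$th power identity to separate Lie ideals from associative ideals goes back to Cartier \cite{Cartier}. Rapidly growing exponents, which trade divisibility for commutator weight, are used in \cite{BM} and \cite{T}. From \cite{T} we take Lemma \ref{embed}, the form in Proposition \ref{first}, and the device of replacing a vector by $p$ perturbed copies. The examples in \cite{BM} and \cite{T} concern $k=1$; the new point here is to control the relations to order $k$. For background we refer to \cite{Gupta}, \cite{MKS} and \cite{MPbook}.

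\section{Generalized dimension subgroups}

Let $F$ be a free group with finite basis $\{x_i\}$. We use the Magnus expansion $x_i\mapsto 1+X_i$ and its standard properties (\cite{MKS}, Chapter 5). The monomials of length less than $n$ form a $\Z$-basis of $\Z[F]/\f^n$, and $F\cap(1+\f^d)=\gamma_d(F)$. The term $\bar u$ of degree $d$ of an element $u\in\gamma_d(F)$ identifies $\gamma_d(F)/\gamma_{d+1}(F)$ with the component of degree $d$ of the free Lie ring. This component is a direct summand of $F_{ab}^{\otimes d}$. Iterated commutators are left-normed unless stated otherwise, and we often use the identity
\begin{equation}\label{comm}
[u,\,v]-1=u^{-1}v^{-1}\big((u-1)(v-1)-(v-1)(u-1)\big).
\end{equation}

Give $F$ and $\f$ weight $1$, and give $R$ and $\rr$ weight $2$. Let $\mathfrak b_n$ be the sum of all products $\mathfrak a_1\cdots\mathfrak a_d$, $\mathfrak a_i\in\{\f,\,\rr\}$, of total weight at least $n$. Let $B_n$ be the product of all subgroups $[A_1,\ldots,A_d]$, $A_i\in\{F,\,R\}$, of total weight at least $n$.

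\begin{theorem}\label{ident}
For every normal subgroup $R$ of a free group $F$ and every $n\geq1$,
$$F\cap(1+\mathfrak b_n)=B_n.$$
\end{theorem}

\begin{proof}
By \eqref{comm}, $B_n\subseteq 1+\mathfrak b_n$. An expression of $w-1$ as an element of $\mathfrak b_n$ involves only finitely many generators, so for the converse we may assume that $F$ has finite rank. Choose a basis $\{x_i\}$ of $F$ such that the image of $R$ in $F_{ab}$ is generated by the elements $x_i^{e_i}$, $e_i\geq0$. Choose $r_i\in R$ with $r_i\equiv x_i^{e_i}\bmod\gamma_2(F)$.

For a monomial $\mu=X_{i_1}\cdots X_{i_d}$, let $J_a(\mu)$ be the ideal of $\Z$ generated by the products of $a$ of the $d$ numbers $e_{i_1},\ldots,e_{i_d}$. Here $J_a(\mu)=\Z$ for $a\leq0$ and $J_a(\mu)=0$ for $a>d$. This ideal depends only on the multidegree of $\mu$. Let $\mathfrak m_l$ be the additive group of power series in which every monomial $\mu$ of length $d$ has its coefficient in $J_{l-d}(\mu)$. Then $\f\subseteq\mathfrak m_1$, $\rr\subseteq\mathfrak m_2$ and $\mathfrak m_l\mathfrak m_{l'}\subseteq\mathfrak m_{l+l'}$. Hence $\mathfrak b_n\subseteq\mathfrak m_n$.

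Let $w\in\gamma_d(F)\cap(1+\mathfrak b_n)$ with $d<n$. Each multihomogeneous component of $\bar w$ is a Lie element whose coefficients all lie in one ideal $J_{n-d}(\mu)$. Since the Lie elements form a direct summand, this component is a combination of brackets of the same multidegree with coefficients in that ideal. So $\bar w$ is an integral combination of brackets $[X_{i_1},\ldots,X_{i_d}]$ in which $n-d$ of the entries $X_i$ have been replaced by $e_iX_i$.

Replace these entries by $r_i$, the others by $x_i$, and the brackets by group commutators. This gives $u\in B_n$ with $wu^{-1}\in\gamma_{d+1}(F)\cap(1+\mathfrak b_n)$. Iterating, we obtain $w\in B_n\gamma_n(F)=B_n$.
\end{proof}

Clearly $B_n\leq R\gamma_n(F)$, and $\rr^k+\f^n\subseteq\mathfrak b_n$ if $n\leq2k$. We thus have

\begin{corollary}\label{positive}
If $n\leq 2k$, then $D(n,\,\rr^k)\leq R\gamma_n(F)$. In particular,
$$D(n+1,\,\rr^{n-1})\leq R\gamma_{n+1}(F)\quad\text{for all } n\geq3.$$
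\end{corollary}

\section{Finite $p$-groups}

Throughout this section $p$ is a prime. We need two lemmas. Recall that an \emph{$N$-series} of a group $H$ is a chain of subgroups $H=H_1\geq H_2\geq\cdots$ with $[H_l,\,H_{l'}]\leq H_{l+l'}$.

\begin{lemma}[Tursunbaev]\label{embed}
Let $H$ be a finite $p$-group with an $N$-series such that $H_{c+1}=1$, $c\geq1$. Then $H$ embeds in a finite $p$-group $G$ of class at most $c$ in such a way that $H_l\leq\gamma_l(G)$ for all $l$.
\end{lemma}

\begin{proof}
By (\cite{T}, Lemma 6.1), there are finite $p$-groups $H\leq B\leq K$ and a retraction $\rho:B\to H$ such that $H_l\leq\gamma_l(K)\leq B$ and $\rho(\gamma_l(K))=H_l$ for $l\geq2$. In particular $H\cap\gamma_{c+1}(K)=1$. Take $G=K/\gamma_{c+1}(K)$.
\end{proof}

\begin{lemma}\label{roots}
Let $W$ be a free group of finite rank with augmentation ideal $\mathfrak w$, and regard $\Gamma=W/\gamma_n(W)$ as a group of units of $\Lambda=\Z[W]/\mathfrak w^n$. If $v\in\Gamma$ and $v-1\in p^2\Lambda$, then $v=w^p$ for an element $w\in\Gamma$ with
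$$w-1\in\tfrac1p(v-1)\Lambda.$$
\end{lemma}

\begin{proof}
In $\Lambda\otimes\Q$ put $w=\sum_{i\geq0}\binom{1/p}{i}(v-1)^i$, so that $w^p=v$. For $i\geq1$ the number $\binom{1/p}{i}$ lies in $\Z[1/p]$ and has $p$-adic valuation $-i-v_p(i!)\geq1-2i$. Hence $p\binom{1/p}{i}(v-1)^{i-1}\in\Lambda$, and $w-1\in\frac1p(v-1)\Lambda$.

Let $\mathfrak L$ be the rational Lie algebra generated by the logarithms of the generators of $\Gamma$. The group $\exp\mathfrak L$ contains $\Gamma$ and $w=\exp(\frac1p\log v)$. The lowest non-constant term of an element of $\Lambda\cap\exp\mathfrak L$ is a rational Lie element with integral coefficients. It is therefore an integral Lie element, and so is the lowest term of an element of $\Gamma$. Induction on the degree gives $\Lambda\cap\exp\mathfrak L=\Gamma$, whence $w\in\Gamma$.
\end{proof}

We now describe the input of our construction. Let $b,\,k\geq1$ be integers, put
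$$m=bp,\qquad j=m-k+1,$$
and suppose that $j>b$. A \emph{$(p,b,k)$-system} consists of a free group $E$ of finite rank, elements $a_1,\ldots,a_I\in E$, signs $\varepsilon_1,\ldots,\varepsilon_I\in\{\pm1\}$, and an $m$-linear form $\Phi$ on $E_{ab}$ with values in $\Z$, satisfying conditions (a)--(c) below. In these conditions $\bar a_i$ is the image of $a_i$ in $E_{ab}$, the groups $E^{(1)},\ldots,E^{(b)}$ are copies of $E$, and
$$g_i=[a_i^{(1)},\ldots,a_i^{(b)}]\in E^{(1)}*\cdots*E^{(b)},$$
with $g_i=a_i^{(1)}$ if $b=1$.
\begin{itemize}
\item[(a)] $g_1^{\varepsilon_1}\cdots g_I^{\varepsilon_I}\in\gamma_j(E^{(1)}*\cdots*E^{(b)})$.
\item[(b)] If at least $j$ of the vectors $u_1,\ldots,u_m\in E_{ab}$ are equal to one and the same $\bar a_i$, then $\Phi(u_1,\ldots,u_m)$ is unchanged by every permutation of the arguments.
\item[(c)] $\sum_i\varepsilon_i\,\Phi(\bar a_i,\ldots,\bar a_i)\not\equiv0\bmod p$.
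\end{itemize}

\begin{theorem}\label{real}
Suppose that a $(p,b,k)$-system exists. Let $h\geq2$ and $h_1,\ldots,h_b\geq h$ be integers, put
$$n=p(h_1+\cdots+h_b),\qquad L=p\min(j,\,2b),$$
and assume that
\begin{equation}\label{ineq}
h(L-k)+k\geq n.
\end{equation}
Then there is a finite $p$-group $G$ of class at most $n-h+1$ such that $D(n,\,\rr^k)\not\leq R$ for every free presentation $G\cong F/R$.
\end{theorem}

The required element will be a $p$th root of $\psi_0(\lambda)^{-1}\psi_M(\lambda)$, where $\lambda$ is a Hall--Petrescu commutator and $\psi_0,\,\psi_M$ are two substitutions that agree modulo $p^2$. The first sends the generators to relators, and the second sends them to elements of prescribed terms of the lower central series.

\begin{proof}
Note that $L>m\geq k$ and $n\geq2m$.

\medskip\noindent\emph{Step 1: a congruence.}
Let $Y$ be the free group whose basis $\mathcal Y$ consists of bases of $E^{(1)},\ldots,E^{(b)}$ and of new letters $z_\alpha$, indexed by the triples
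$$\alpha=(i,s,t),\qquad 1\leq i\leq I,\quad 1\leq s\leq b,\quad 1\leq t\leq p.$$
Let $\y$ be its augmentation ideal. We say that the generators of $E^{(s)}$ and the letters $z_{(i,s,t)}$ have \emph{colour} $s$ and \emph{weight} $h_s$. An element of $\Z[Y]$ is called \emph{heavy} if every monomial in its Magnus expansion has weight at least $n$. Fix a power $N\geq L$ of $p$ and put
$$\ell_{(i,s,t)}=a_i^{(s)}z_{(i,s,t)}^N,\qquad
\theta_i=\prod_{t=1}^p\big([\ell_{(i,1,t)},\ldots,\ell_{(i,b,t)}]-1\big).$$

The Hall--Petrescu formula (\cite{Huppert}, III.9.4) gives
$$g_1^{\varepsilon_1p}\cdots g_I^{\varepsilon_Ip}=(g_1^{\varepsilon_1}\cdots g_I^{\varepsilon_I})^p\,\lambda_2^{\binom p2}\cdots\lambda_p^{\binom pp},\qquad\lambda_l\in\gamma_l(\langle g_1,\ldots,g_I\rangle).$$
Put $\lambda=\lambda_p\in\gamma_m(Y)$.

We compute modulo $p\Z[Y]+\y^L$, where $u^p-1\equiv(u-1)^p$ for $u\in Y$. By (a), and since $\lambda_l\in\gamma_{2b}(Y)$ for $l\geq2$, all factors on the right other than $\lambda$ are congruent to $1$. Also $z_\alpha^N\equiv1$, so $g_i^p\equiv1+\theta_i$. Therefore $\lambda\equiv\prod_i(1+\theta_i)^{\varepsilon_i}$. Comparing terms of degree $m$, we obtain
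\begin{equation}\label{lead}
\bar\lambda\equiv\sum_i\varepsilon_i\,\bar g_i^{\,p}\pmod p .
\end{equation}
We also obtain an equation
\begin{equation}\label{decomp}
\lambda-1=\theta+V+pU,
\end{equation}
where $\theta$ lies in the ideal generated by the $\theta_i$, $V\in\y^L$ and $U\in\Z[Y]$. The elements $\lambda-1$, $\theta$ and $V$ are heavy and lie in $\y^m$; for $V$ we use $hL\geq n$, which follows from \eqref{ineq}. Hence $U$ is heavy and lies in $\y^m$.

\medskip\noindent\emph{Step 2: linear forms.}
Let $v_1,\ldots,v_b$ be a basis of $\Z^b$. The bracket $\xi=[v_1,\ldots,v_b]$ belongs to a multihomogeneous basis of the free Lie ring on the $v_s$. Let $\varphi:(\Z^b)^{\otimes m}\to\Z$ be the coefficient of $\xi^p$ in the associated Poincar\'e--Birkhoff--Witt basis. Then $\varphi(\xi^p)=1$. Moreover $\varphi$ vanishes on Lie elements, and on every word that does not contain each $v_s$ exactly $p$ times.

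Put $C=Y_{ab}$. Killing the $z_\alpha$ maps $C$ onto $\bigoplus_sE^{(s)}_{ab}=\Z^b\otimes E_{ab}$, and sends $\bar\ell_{(i,s,t)}$ to $v_s\otimes\bar a_i$. Define $T:C^{\otimes m}\to\Z$ by applying this map in each factor, followed by
$$(v_{s_1}\otimes u_1)\cdots(v_{s_m}\otimes u_m)\mapsto\varphi(v_{s_1}\cdots v_{s_m})\,\Phi(u_1,\ldots,u_m).$$
Then $T(\bar g_i^{\,p})=\Phi(\bar a_i,\ldots,\bar a_i)$. By \eqref{lead} and (c),
\begin{equation}\label{unit}
T(\bar\lambda)\not\equiv0\pmod p.
\end{equation}

The generators of the groups $E^{(s)}$ and the vectors $\bar\ell_\alpha$ form a basis of $C[1/p]$. Call a set of triples \emph{admissible} if, for each $i$, it contains fewer than $j$ triples with first coordinate $i$. Let $\sigma_1,\ldots,\sigma_M$ be all the admissible sets, the empty set included.

For $1\leq\nu\leq M$, let $T_\nu:C[1/p]^{\otimes m}\to\Z[1/p]$ be the linear map that agrees with $T$ on those monomials in this basis for which $\{\alpha\mid\bar\ell_\alpha\text{ occurs}\}=\sigma_\nu$, and vanishes on the other monomials. Let $\pi_\nu$ be the projection of $C[1/p]$ that kills the $\bar\ell_\alpha$ with $\alpha\notin\sigma_\nu$ and fixes the other basis vectors. We have
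\begin{equation}\label{sum}
T_\nu\circ\pi_\nu^{\otimes m}=T_\nu,\qquad\text{and}\qquad\sum_{\nu=1}^MT_\nu=T\ \text{ on Lie elements}.
\end{equation}
The first equality is clear. For the second, consider a bracket of $m$ basis vectors whose set of triples is not admissible. By (b), the factor $\Phi$ takes the same value on all terms of its expansion. So the value of $T$ on this bracket is a multiple of the value of $\varphi$ on a Lie element, which is zero.

\medskip\noindent\emph{Step 3: the substitutions.}
Let $W=Y_0*Y_1*\cdots*Y_M$ be a free product of copies of $Y$, and write $y_\nu$ for the copy of $y\in\mathcal Y$ in $Y_\nu$. Let $\Gamma\subset\Lambda$ be as in Lemma \ref{roots}. Put $e_0=1$. For $\nu=1,\ldots,M$ in turn, we define powers $P_\nu$ and $e_\nu$ of $p$, a homomorphism $c_\nu:Y\to\Gamma$, and a finite $p$-group $K_\nu$.

Consider the ideals of $\Lambda$
$$\mathfrak c_\nu=(y_\mu-1\mid y\in\mathcal Y,\ 0\leq\mu<\nu),\qquad
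\mathfrak d_\nu=(y_\mu^{e_\mu}-1\mid y\in\mathcal Y,\ 0\leq\mu<\nu).$$
The element $y_\mu^{e_\mu}-1$ is the product of $y_\mu-1$ and a unit of $\Lambda[1/p]$. So there is an integer $A_\nu\geq1$ with $p^{A_\nu}\mathfrak c_\nu^k\subseteq\mathfrak d_\nu^k$. Since $\mathfrak c_\nu^k$ is spanned by Magnus monomials, it follows that
\begin{equation}\label{absorb}
\mathfrak c_\nu^k\cap p^{A_\nu+1}\Lambda\subseteq p\,\mathfrak d_\nu^k.
\end{equation}

Define $c_\nu$ on the basis $\mathcal Y$ by
$$c_\nu(y)=\begin{cases}
c_\nu(a_i^{(s)})^{-1/N}&\text{if $y=z_{(i,s,t)}$ and $(i,s,t)\notin\sigma_\nu$},\\
y_\nu^{P_\nu}&\text{otherwise}.\end{cases}$$
As $P_\nu$ runs through the powers of $p$, the elements $y_\nu^{P_\nu}$ tend $p$-adically to $1$ in $\Lambda$. By repeated use of Lemma \ref{roots}, we can therefore choose $P_\nu$ so large that these roots exist and
\begin{equation}\label{close}
c_\nu(y)\equiv1\bmod p^{A_\nu+1}\Lambda\qquad(y\in\mathcal Y).
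\end{equation}
We extract each root in the free nilpotent group on the generators of $Y_\nu$ of colour $s$. Thus $c_\nu(y)$ is represented by a word $\tilde c_\nu(y)$ in generators of $Y_\nu$ having the same colour as $y$. By construction, $c_\nu(\ell_\alpha)=1$ for $\alpha\notin\sigma_\nu$, and $c_\nu$ induces the map $P_\nu\pi_\nu$ from $C$ to $(Y_\nu)_{ab}=C$.

Choose a power $Q_\nu$ of $p$ such that $Q_\nu P_\nu^{-m}T_\nu$ is integral on $C^{\otimes m}$. Let $\mathcal A_\nu$ be the free associative $\Z/Q_\nu$-algebra on $\mathcal Y$, modulo the monomials that have more than $p$ letters of some colour. Its components of degree greater than $m$ vanish. Let $K_\nu$ be the finite $p$-group of elements of $\mathcal A_\nu$ with constant term $1$, and let $e_\nu$ be its exponent. The elements $1+u$, with $u$ homogeneous of degree $m$, form a central subgroup $Z_\nu$ of $K_\nu$. The form $T_\nu$ vanishes on the monomials that we have factored out, so
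$$\tau_\nu:Z_\nu\to\Q/\Z,\qquad 1+u\mapsto P_\nu^{-m}T_\nu(u),$$
is a well-defined homomorphism. This completes the inductive definition.

For $0\leq\nu\leq M$, let $\psi_\nu:Y\to\Gamma$ be the homomorphism given on the basis by
$$\psi_\nu(y)=y_0\,c_1(y)\cdots c_\nu(y),$$
and extend it to a ring homomorphism $\Z[Y]\to\Lambda$. By \eqref{close},
\begin{equation}\label{congr}
\psi_\nu\equiv\psi_{\nu-1}\bmod p^{A_\nu+1}\Lambda.
\end{equation}
In particular $\psi_M\equiv\psi_0\bmod p^2\Lambda$. Put $\delta=\frac1p(\psi_M-\psi_0):\Z[Y]\to\Lambda$. Lemma \ref{roots} gives an element $w\in\Gamma$ with
\begin{equation}\label{defw}
w^p=\psi_0(\lambda)^{-1}\psi_M(\lambda),\qquad w-1\in\Lambda\,\delta(\lambda-1)\,\Lambda.
\end{equation}
Since $\Gamma/\gamma_m(\Gamma)$ is torsion-free, $w\in\gamma_m(\Gamma)$.

\medskip\noindent\emph{Step 4: the group.}
Map $W$ to $K_1\times\cdots\times K_M$ by $y_0\mapsto1$ and $y_\nu\mapsto1+y\in K_\nu$ for $\nu\geq1$. This map factors through $\Gamma$. Let $\tau=\sum_\nu\tau_\nu$, a homomorphism on the central subgroup $\prod_\nu Z_\nu$. Let $H$ be the image of $W$ in $(\prod_\nu K_\nu)/\ker\tau$.

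If $u\in\gamma_m(Y)$, the image of $\psi_M(u)$ in $K_\nu$ is $1+P_\nu^m\pi_\nu^{\otimes m}(\bar u)$. By \eqref{sum}, the value of $\tau$ on the image of $\psi_M(u)$ is the class of the integer $T(\bar u)$. Hence
\begin{equation}\label{dies}
\psi_M(\gamma_m(Y))\ \text{ has trivial image in }H.
\end{equation}
By \eqref{defw}, the projection of $w$ to $Y_\nu/\gamma_n(Y_\nu)$ has the term $\frac1pP_\nu^m\pi_\nu^{\otimes m}(\bar\lambda)$ in degree $m$. So the value of $\tau$ on the image of $w$ is $T(\bar\lambda)/p$. By \eqref{unit}, \emph{$w$ has non-trivial image in $H$}.

Put $\hat y=y_0\tilde c_1(y)\cdots\tilde c_M(y)\in W$, a representative of $\psi_M(y)$. The elements $\hat y$ and $y_\nu$, where $y\in\mathcal Y$ and $\nu\geq1$, form a basis of $W$. If $y$ has colour $s$, give them colour $s$, give $\hat y$ weight $h_s$, and give $y_\nu$ weight $1$. Let $H_l$ be the subgroup generated by the images of the commutators of weight at least $l$, with any bracketing, in these elements and their inverses. The subgroups $H_l$ form an $N$-series of $H$.

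We claim that $H_{n-h+2}=1$. A commutator with more than $p$ entries of one colour is trivial in every $K_\nu$, by \eqref{comm}. Consider a commutator with at most $p$ entries of each colour. If it has fewer than $m$ entries, or an entry $y_\nu^{\pm1}$, then its weight is at most $n-h+1$. Otherwise it represents an element of $\psi_M(\gamma_m(Y))$, and \eqref{dies} applies. This proves the claim.

By Lemma \ref{embed}, $H$ embeds in a finite $p$-group $G$ of class at most $n-h+1$ with $H_l\leq\gamma_l(G)$ for all $l$. Let $G\cong F/R$ be any free presentation. Lift $W\to G$ to a homomorphism $\eta:W\to F$ such that $\eta(\hat y)\in\gamma_{h_s}(F)$ whenever $y$ has colour $s$. If $\tilde w\in W$ represents $w$, then $\eta(\tilde w)\notin R$.

\medskip\noindent\emph{Step 5: $\eta(\tilde w)$ lies in $D(n,\,\rr^k)$.}
We work in $\Z[F]/\f^n$, and write $\eta$ also for the induced ring homomorphism from $\Lambda$. Each $y_\mu^{e_\mu}$ is trivial in $G$. This fact and the choice of $\eta$ give
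$$\eta(\mathfrak d_\nu)\subseteq\rr,\qquad\eta\psi_0(\y)\subseteq\rr,\qquad\eta\psi_M(\y)\subseteq\f^h,$$
and $\eta\psi_M$ annihilates the heavy elements. By \eqref{decomp} and \eqref{defw}, it suffices to show that $\eta\delta$ maps each of $pU$, $V$ and $\theta$ into $\rr^k$.

First, $U$ is heavy and lies in $\y^m$. So $\eta\delta(pU)=-\eta\psi_0(U)\in\rr^m\subseteq\rr^k$.

Next, $V$ is a sum of products $u_1\cdots u_L$ with $u_l\in\y$, and
$$\delta(u_1\cdots u_L)=\sum_{a=0}^{L-1}\psi_M(u_1\cdots u_a)\,\delta(u_{a+1})\,\psi_0(u_{a+2}\cdots u_L).$$
The image of the $a$th summand lies in $\f^{ha+1}\rr^{L-a-1}$. If $a<L-k$, this ideal is contained in $\rr^k$. If $a\geq L-k$, it is zero modulo $\f^n$, because $ha+L-a\geq h(L-k)+k\geq n$.

Finally, fix $\nu\geq1$. Modulo $\mathfrak c_\nu$ the homomorphism $\psi_\nu$ agrees with $c_\nu$, so $\psi_\nu(\ell_\alpha)-1\in\mathfrak c_\nu$ for $\alpha\notin\sigma_\nu$. Since $\sigma_\nu$ is admissible, at least $m-(j-1)=k$ of the $m$ triples occurring in $\theta_i$ lie outside $\sigma_\nu$. By \eqref{comm}, $\psi_\nu(\theta_i)\in\mathfrak c_\nu^k$ for every $i$, and hence $\psi_\nu(\theta)\in\mathfrak c_\nu^k$. We also have $\psi_{\nu-1}(\theta)\in\mathfrak c_\nu^k$, because $\psi_{\nu-1}(\y)\subseteq\mathfrak c_\nu$ and $\theta\in\y^m$. Now \eqref{congr} and \eqref{absorb} give
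$$\psi_\nu(\theta)-\psi_{\nu-1}(\theta)\in p\,\mathfrak d_\nu^k.$$
Summing over $\nu$ and dividing by $p$ in the torsion-free ring $\Lambda$, we obtain $\delta(\theta)\in\sum_\nu\mathfrak d_\nu^k$. Therefore $\eta\delta(\theta)\in\rr^k$.
\end{proof}

\section{Multilinear forms}

It remains to construct $(p,b,k)$-systems. The form in the first family is due to Tursunbaev (\cite{T}, Section 5); we include the verification.

\begin{proposition}\label{first}
For every prime $p$ there is a $(p,1,p-1)$-system.
\end{proposition}

\begin{proof}
Here $m=p$ and $j=2$. Let $E$ be free on $x_1,\ldots,x_{2p-2}$. Take as the elements $a_i$ these generators, with sign $+1$, followed by $x_*=x_1\cdots x_{2p-2}$, with sign $-1$. The product in (a) is then trivial. It suffices to construct $\Phi$ with values in $\Z_{(p)}$, since we may afterwards multiply it by an integer prime to $p$.

Define $\beta_0,\ldots,\beta_{p-1}\in\Z_{(p)}$ by $\beta_0=0$ and
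$$(p-1-e)\beta_{e+1}+(e+1)\beta_e=1\qquad(0\leq e\leq p-2).$$
For a subset $J\subset\{1,\ldots,2p-2\}$ of size $p-1$, put $f(J)=\beta_{|J\cap\{1,\ldots,p-1\}|}$. The recursion says that
\begin{equation}\label{design}
\sum_{u\notin A}f(A\cup\{u\})=1\quad\text{for every subset $A$ of size $p-2$}.
\end{equation}
Put $\Phi(\bar x_{i_1},\ldots,\bar x_{i_p})=f(\{i_2,\ldots,i_p\})$ if $i_1,\ldots,i_p$ are distinct, and let $\Phi$ vanish on the other tuples of basis vectors.

The form $\Phi$ vanishes whenever a basis vector is repeated. By multilinearity, to prove (b) it remains to consider $\bar x_*,\,\bar x_*$ together with $p-2$ distinct basis vectors, in any order. Let $A$ be the set of their indices; its complement has $p$ elements. If the first argument is $\bar x_*$, the value of $\Phi$ is
$$(p-1)\sum_{u\notin A}f(A\cup\{u\})=p-1.$$
If the first argument is $\bar x_i$ with $i\in A$, then by \eqref{design} the value is
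$$\sum_{\substack{u,\,v\notin A\\ u\neq v}}f\big((A\setminus\{i\})\cup\{u,v\}\big)=\sum_{u\notin A}\big(1-f(A\cup\{u\})\big)=p-1.$$
This proves (b).

Summing over the ordered $(p-2)$-tuples of distinct indices, we find that $\Phi(\bar x_*,\ldots,\bar x_*)=(p-1)(2p-2)!/p!$, which is prime to $p$. Since $\Phi(\bar x_i,\ldots,\bar x_i)=0$, condition (c) holds.
\end{proof}

\begin{theorem}\label{sharp}
For every prime $p$ and every $h\geq2$ there is a finite $p$-group $G$ of class at most $(p-1)h+1$ such that
$$D(hp,\,\rr^{p-1})\not\leq R=R\gamma_{hp}(F)$$
for every free presentation $G\cong F/R$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{real} to the system of Proposition \ref{first}, with $h_1=h$. Here $L=2p$ and $L-k=p+1$, so \eqref{ineq} holds.
\end{proof}

In this family $k<p$. To make $k$ large for a fixed prime, we use a polynomial of low degree which computes the product of the coordinates of a point of the Boolean cube from $m$ copies of that point, even when some of the copies are wrong. For $t\in\{0,1\}^d$, let $\chi(t)=t(1)\cdots t(d)$ be this product.

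\begin{lemma}\label{interp}
Let $m,\,k,\,u\geq1$ be integers with $2(k-1)<m$, and put $j=m-k+1$ and $d=ju$. There is an integral polynomial $\Psi(t_1,\ldots,t_m)$ in the coordinates of $m$ points of $\{0,1\}^d$, of degree at most $u+k^2$ in each point, such that $\Psi(t_1,\ldots,t_m)=\chi(t)$ whenever at least $j$ of the points are equal to $t$.
\end{lemma}

\begin{proof}
Every integer-valued function on a Boolean cube is given by a unique integral polynomial with square-free monomials. Passing to this polynomial does not increase degrees.

Given a set of at least $j$ of the $m$ positions, distribute the $d$ coordinates among these positions, at most $u$ to each. A square-free monomial in $t$ can then be \emph{spread} over these positions, by reading each coordinate from the point to which it is assigned. The result has degree at most $u$ in each point, and it equals the original monomial when all these points are equal to $t$.

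Let $\mu_c$ be the function that equals $1$ if more than half of the numbers $t_1(c),\ldots,t_m(c)$ are $1$, and $0$ otherwise. It has degree at most $1$ in each point. If at most $k-1$ of the points differ from $t$, then $\mu_c=t(c)$.

For $e=0,\ldots,k-1$ we construct a polynomial $\Psi_e$, of degree at most $D_e=u+e(e+1)/2$ in each point, which equals $\chi(t)$ whenever at most $e$ of the points differ from $t$. For $\Psi_0$ take $\chi$, spread over all the positions.

Let $e\geq1$ and let $S$ be a set of $e$ positions. In $\Psi_{e-1}-\chi(t)$, put $t_l=t$ for all $l\notin S$ and expand in the differences $t_l(c)-t(c)$, $l\in S$. This gives a unique expression
$$\sum_{(J_l)_{l\in S}}\omega_{(J_l)}(t)\prod_{l\in S}\ \prod_{c\in J_l}\big(t_l(c)-t(c)\big),\qquad|J_l|\leq D_{e-1},$$
with integer-valued functions $\omega_{(J_l)}$. By induction the expression vanishes if $t_l=t$ for some $l\in S$. So only terms in which every $J_l$ is non-empty occur.

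In each term choose $c_l\in J_l$ for every $l\in S$, and replace the factor $t_l(c_l)-t(c_l)$ by $t_l(c_l)-\mu_{c_l}$. Write the product of the remaining factors, including $\omega_{(J_l)}(t)$, in terms of square-free monomials in $t$, and spread these over the $m-e\geq j$ positions outside $S$. Let $\Psi_S$ be the resulting sum. Its degree in each point is at most $D_{e-1}+e=D_e$.

Now suppose that $t_l=t$ for all $l$ outside a set $S'$ of size $e$. Then $\Psi_{S'}=\Psi_{e-1}-\chi(t)$. If $S\neq S'$, there is some $l\in S\setminus S'$, and each term of $\Psi_S$ has a vanishing factor $t_l(c_l)-\mu_{c_l}$. Hence $\Psi_e=\Psi_{e-1}-\sum_S\Psi_S$ has the required property. Take $\Psi=\Psi_{k-1}$.
\end{proof}

\begin{proposition}\label{second}
If $2(k-1)<bp$, then a $(p,b,k)$-system exists.
\end{proposition}

\begin{proof}
We have $j>m/2\geq b$. Choose $u>(j-1)k^2$, and put $d=ju$ and $D=u+k^2$. Then $d>(j-1)D$. Identify the points of $\{0,1\}^d$ with the subsets of $\{1,\ldots,d\}$. Let $E$ be free on letters $x_J$, where $J\subseteq\{1,\ldots,d\}$ and $0\leq|J|\leq D$. Fix an ordering of these letters and, for every point $t$, let
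$$a_t=\prod_{J\subseteq t,\ |J|\leq D}x_J,\qquad\varepsilon_t=(-1)^{d-|t|}.$$

The coordinates of $\bar a_t$ are the values at $t$ of the square-free monomials of degree at most $D$. So the polynomial $\Psi$ of Lemma \ref{interp} defines an integral $m$-linear form $\Phi$ with
$$\Phi(\bar a_{t_1},\ldots,\bar a_{t_m})=\Psi(t_1,\ldots,t_m).$$
The vectors $\bar a_t$ span $E_{ab}$, so Lemma \ref{interp} and multilinearity give (b). The sum in (c) is $\sum_t\varepsilon_t\chi(t)=1$.

For (a) we order the points by means of the usual construction of Brunnian words. Let $\partial_c$ be the endomorphism of $E^{(1)}*\cdots*E^{(b)}$ that kills the generators $x_J^{(s)}$ with $c\in J$ and fixes the others. The $\partial_c$ are commuting idempotents, and $\partial_c(g_t)=g_{t\setminus\{c\}}$. Put
$$q_0=g_{\{1,\ldots,d\}},\qquad q_c=q_{c-1}\,\partial_c(q_{c-1})^{-1}\quad(1\leq c\leq d).$$
Then $q_d$ is the product of all the $g_t^{\varepsilon_t}$ in a certain order, which we adopt, and $\partial_c(q_d)=1$ for every $c$. Hence, in each monomial of the Magnus expansion of $q_d-1$, the sets $J$ that occur cover $\{1,\ldots,d\}$. Such a monomial has length at least $d/D>j-1$. Thus $q_d$ lies in the $j$th term of the lower central series.
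\end{proof}

\begin{theorem}\label{linear}
Let $p$ be a prime and $k\geq1$. Suppose that $n\geq8k+2$ if $p=2$, and that $n\geq p(p+1)k$ if $p$ is odd. Then there is a finite $p$-group $G$ such that
$$D(n,\,\rr^k)\not\leq R\gamma_n(F)$$
for every free presentation $G\cong F/R$.
\end{theorem}

\begin{proof}
Put $n'=p\lceil n/p\rceil$, $h=p+1$ and $b=\lfloor n'/(ph)\rfloor\geq1$. Then $n'\leq phb+p^2$, and there are integers $h_1,\ldots,h_b\geq h$ with sum $n'/p$. We check \eqref{ineq} with $n'$ in place of $n$.

If $p=2$, then $8k+2\leq n'\leq6b+4$, so $4k\leq3b+1$ and $k\leq b$. Here $L=2j=4b-2k+2$, and
$$h(L-k)+k=12b-8k+6\geq6b+4\geq n'.$$
If $p$ is odd, then again $k\leq b$. Hence $j>2b$ and $L=2bp$, and
$$h(L-k)+k=2phb-pk\geq phb+p^2b\geq n'.$$

In both cases $2(k-1)<bp$. By Proposition \ref{second} and Theorem \ref{real}, there is a finite $p$-group $G$ of class at most $n'-p\leq n-1$ with $D(n',\,\rr^k)\not\leq R$ for every free presentation. Since $R=R\gamma_n(F)$ and $D(n',\,\rr^k)\leq D(n,\,\rr^k)$, the assertion follows.
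\end{proof}

The subgroups $D(n,\,\rr^k)$ decrease as $k$ grows. Combining Corollary \ref{positive}, Theorem \ref{sharp} with $h=2$, and Theorem \ref{linear} with $p=2$, we obtain

\begin{corollary}\label{summary}
For every $n\geq1$ we have $(n-2)/8<\varkappa(n)\leq\lceil n/2\rceil$. If $n$ is twice a prime, then the inclusion $D(n,\,\rr^k)\leq R\gamma_n(F)$ holds for all free presentations if and only if $k\geq n/2$.
\end{corollary}

An ideal obtained from $\f$ and $\rr$ by sums, products and intersections contains $\rr^k$ for some $k$ that depends only on the expression. Theorem \ref{linear} therefore also gives

\begin{corollary}\label{codes}
Let $\mathfrak a$ be a fixed expression in $\f$ and $\rr$ formed by finitely many sums, products and intersections, and let $p$ be a prime. For every sufficiently large $n$ there is a finite $p$-group $G$ such that $D(n,\,\mathfrak a)\not\leq R\gamma_n(F)$ for every free presentation $G\cong F/R$.
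\end{corollary}

\end{document}
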